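\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{Not}[Def]{Notations}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\N}{\mathbb{Z}_{\geq 0}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ASpec}{ASpec}
\DeclareMathOperator{\GSpec}{GSpec}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ASupp}{ASupp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sk}{Sk}

\title{Topological spaces arising as atom spectra of Grothendieck categories}
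\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18E10 (Primary), 16D90, 54D10, 54G12 (Secondary)}
\keywords{Atom spectrum; Gabriel spectrum; Grothendieck category; $T_D$-space; quiver}

\begin{document}

\begin{abstract}
We prove that a topological space is the atom spectrum of a Grothendieck category if and only if each of its points is locally closed. This solves a problem left open by Kanda, who realized the Kolmogorov Alexandroff spaces. More generally, every topological space is the Gabriel spectrum of a Grothendieck category whose atoms form any prescribed set of locally closed points. We also determine the partially ordered sets, the countable spaces, and the compact Hausdorff spaces which are atom spectra of locally noetherian Grothendieck categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to determine which topological spaces occur as spectra of Grothendieck categories. We consider two spaces attached to such a category $\cA$. The \emph{Gabriel spectrum} $\GSpec\cA$ consists of the indecomposable injective objects (\cite{Gabriel}). The \emph{atom spectrum} $\ASpec\cA$, due to Storrer \cite{Storrer} for module categories and to Kanda \cite{Kanda12} in general, is a subspace of it. When $\cA$ is the module category of a commutative ring, the atoms correspond to the prime ideals.

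The model for our problem is Hochster's theorem \cite{Hochster} that the prime spectra of commutative rings are exactly the spectral spaces. Kanda showed that atom spectra are Kolmogorov, and he obtained the following converse for \emph{Alexandroff} spaces, in which arbitrary intersections of open subsets are open.

\begin{Thm}[{Kanda \cite[Theorem 1.2]{Kanda15}}]\label{IntroKanda}
Every Kolmogorov Alexandroff space occurs as the atom spectrum of a Grothendieck category. Consequently, every partially ordered set occurs as an atom spectrum with its specialization order.
\end{Thm}

The problem of describing all spaces that occur is stated as open directly after this theorem in \cite{Kanda15}. A further class of examples was found recently by Harsu and Hyry \cite{HarsuHyry}. They showed that, for sheaves of vector spaces on a sober space $Z$, both spectra are homeomorphic to the \emph{Skula space} $\Sk Z$, which is the set $Z$ with the topology generated by the open subsets and the closed subsets. These spaces are Hausdorff and zero-dimensional, so neither result applies to the real line, for instance.

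We solve the problem completely. A point $x$ of a topological space is \emph{locally closed} if it has an open neighborhood $U$ such that $U\setminus\{x\}$ is open. A space all of whose points are locally closed is called a \emph{$T_D$-space} (\cite{AullThron}). Kolmogorov Alexandroff spaces are $T_D$, and so are all $T_1$-spaces.

\begin{Thm}[Corollary \ref{CorTD}]\label{IntroTD}
A topological space is homeomorphic to the atom spectrum of a Grothendieck category if and only if it is a $T_D$-space.
\end{Thm}

In fact, the two spectra can be prescribed simultaneously.

\begin{Thm}[Theorem \ref{ThmPair}]\label{IntroPair}
For a topological space $X$ and a subset $Y$ of $X$, the following are equivalent.
\begin{enumerate}
\item There exist a Grothendieck category $\cA$ and a homeomorphism $X\to\GSpec\cA$ which maps $Y$ onto $\ASpec\cA$.
\item Every point of $Y$ is locally closed in $X$.
\end{enumerate}
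In this case, $\cA$ can be chosen to be linear over any given field and such that taking supports is a bijection from its localizing subcategories to the open subsets of $X$.
\end{Thm}

Thus \emph{every} topological space is a Gabriel spectrum, even of a category without atoms. This extends \cite[Theorem 1.5]{Kanda15}, which gives a category with an indecomposable injective object and no atom.

For locally noetherian categories, the atom spectrum is the Ziegler spectrum of Herzog \cite{Herzog} and Krause \cite{Krause} (see \cite[Theorem 5.9]{Kanda12}). Kanda showed that its specialization order satisfies the ascending chain condition. He also realized those partially ordered sets with this condition in which each element has only countably many elements above it (\cite[Proposition 4.6 and Theorem 7.23]{Kanda15}). For finite partially ordered sets he later obtained categories with enough compressible objects (\cite{Kanda20}), a property that we do not consider here. We remove the countability assumption and treat two classes of topological spaces. A space is \emph{scattered} if each nonempty subspace has an isolated point.

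\begin{Thm}[Corollaries \ref{CorPoset} and \ref{CorCountable}, Theorem \ref{ThmHausdorff}]\label{IntroNoeth}\leavevmode
\begin{enumerate}
\item A partially ordered set is isomorphic to the atom spectrum of a locally noetherian Grothendieck category if and only if it satisfies the ascending chain condition.
\item A countable space is homeomorphic to the atom spectrum of such a category if and only if it is scattered and has a basis of compact open subsets.
\item A compact Hausdorff space is homeomorphic to the atom spectrum of such a category if and only if it is homeomorphic to $\Sk Z$ for a noetherian sober space $Z$.
\end{enumerate}
\end{Thm}

In (3), the new part is the necessity, as the sufficiency follows from \cite{HarsuHyry}. Together with an example of Dow and Watson \cite{DowWatson}, it shows that (2) fails for uncountable spaces. We do not obtain a characterization for arbitrary spaces in the locally noetherian case.

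Our construction takes from the proof of \cite[Theorem 7.27]{Kanda15} the idea of using self-similar objects with bases indexed by finite sequences of points. Kanda's objects are modules over free algebras, defined by colored quivers. Ours are representations of a quiver with additional maps taking values in \emph{germs} of infinite families. These maps are modeled on the description of a sheaf by its stalks, and they force a subobject to contain a whole neighborhood without specifying which one.

Section \ref{secSpectra} collects known facts on the two spectra, and section \ref{secTop} proves the necessary conditions. In section \ref{secConstruction}, we give the construction and prove Theorems \ref{IntroTD} and \ref{IntroPair}. Theorem \ref{IntroNoeth} is proved in section \ref{secNoeth}. Section \ref{secExamples} contains examples and further consequences.

\begin{Not}
We fix a field $K$. Compact spaces need not be Hausdorff, and countable sets may be finite. A space is \emph{sober} if each irreducible closed subset is the closure of a unique point. A full subcategory is \emph{prelocalizing} if it is closed under subobjects, quotient objects, and direct sums, and \emph{localizing} if it is also closed under extensions. A prelocalizing subcategory of a Grothendieck category is again Grothendieck. We write $E(M)$ for the injective envelope of $M$.
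\end{Not}

\section{Atom spectrum and Gabriel spectrum}\label{secSpectra}

In this section, we recall the definitions and the known results that we use. Let $\cA$ be a Grothendieck category.

\begin{Def}\leavevmode
\begin{enumerate}
\item A nonzero object $H$ is \emph{monoform} if there is no nonzero subobject $L\subset H$ for which $H$ and $H/L$ have isomorphic nonzero subobjects.
\item Two monoform objects are \emph{atom-equivalent} if they have isomorphic nonzero subobjects. The equivalence classes $\overline{H}$ are called \emph{atoms}, and they form the set $\ASpec\cA$.
\item For an object $M$, let $\ASupp M$ be the set of atoms represented by monoform subquotients of $M$. The sets $\ASupp M$ are the open subsets of a topology on $\ASpec\cA$ (\cite[Proposition 3.2]{Kanda15}).
\item The \emph{specialization order} is given by $\alpha\leq\beta$ if every open subset containing $\alpha$ contains $\beta$.
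\end{enumerate}
\end{Def}

\begin{Prop}\label{PropKnown}
Let $H$ be a monoform object in $\cA$.
\begin{enumerate}
\item\label{Kuniform} The nonzero subobjects of $H$ are monoform, and $H$ is uniform, that is, any two of them have nonzero intersection.
\item\label{Kbasis} The sets $\ASupp L$ with $0\neq L\subset H$ form a basis of open neighborhoods of $\overline{H}$.
\item\label{Kquot} If $0\neq L\subset H$, then $\overline{H}\notin\ASupp(H/L)$.
\item\label{Kses} $\ASupp M=\ASupp L\cup\ASupp(M/L)$ for all objects $L\subset M$.
\item\label{Kmono} Every nonzero noetherian object has a monoform subobject.
\item\label{Kcompact} If $\cA$ is locally noetherian, then the compact open subsets of $\ASpec\cA$ are the sets $\ASupp M$ with $M$ noetherian, and they form a basis.
\end{enumerate}
\end{Prop}

\begin{proof}
See \cite{Kanda15}: (1) is Proposition 2.5, (2) follows from Definition 3.1 by passing to a common subobject, (3) is Proposition 2.14, (4) is in Proposition 2.11, (5) is in Proposition 2.15, and (6) combines Propositions 3.2 and 3.6.
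\end{proof}

\begin{Def}[see \cite{Pappacena} and {\cite[section 1]{HPV}}]
Let $\GSpec\cA$ be the set of isomorphism classes of indecomposable injective objects. For an object $M$ and a full subcategory $\cX$, put
\[
\Supp M=\{E\in\GSpec\cA\mid\Hom(M,E)\neq0\},\qquad \Supp\cX=\bigcup_{M\in\cX}\Supp M.
\]
The open subsets of $\GSpec\cA$ are the sets $\Supp\cX$ with $\cX$ localizing.
\end{Def}

The open subsets are also exactly the sets $\Supp M$. Indeed, $\Supp\cX$ is the support of a direct sum of objects of $\cX$. Conversely, $\Supp M$ is the support of the localizing subcategory $\{N\mid\Supp N\subset\Supp M\}$.

The indecomposable injective objects are the injective envelopes of the uniform objects. Two uniform objects have isomorphic envelopes if and only if they have isomorphic nonzero subobjects. Hence $\overline{H}\mapsto E(H)$ identifies $\ASpec\cA$ with the set of those $E\in\GSpec\cA$ which have a monoform subobject. The next known fact (see \cite[section 2.4]{HarsuHyry}) shows that $\ASpec\cA$ carries the subspace topology.

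\begin{Prop}\label{PropSubspace}
For every object $M$, we have $\ASupp M=\Supp M\cap\ASpec\cA$.
\end{Prop}

\begin{proof}
Let $H$ be monoform. If $f\colon M\to E(H)$ is nonzero, then $f(M)\cap H$ is a subquotient of $M$ representing $\overline{H}$. Conversely, a monoform subobject of $M/L$ representing $\overline{H}$ embeds into $E(H)$, and the embedding extends to $M/L$.
\end{proof}

\section{Topological restrictions on atom spectra}\label{secTop}

In this section, we establish the necessary conditions in our theorems. The first one refines the argument of \cite[Proposition 3.5]{Kanda15}.

\begin{Prop}\label{PropLocClosed}
Let $\cA$ be a Grothendieck category. Then every atom is a locally closed point of $\GSpec\cA$. In particular, $\ASpec\cA$ is a $T_D$-space.
\end{Prop}

\begin{proof}
For a monoform object $H$, consider the open subsets
\[
V=\bigcup_{0\neq L\subset H}\Supp(H/L)\ \subset\ U=\Supp H.
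\]
We have $E(H)\in U\setminus V$ by Proposition \ref{PropKnown} (\ref{Kquot}) and Proposition \ref{PropSubspace}. If $E\in U\setminus V$, then there is a nonzero morphism $H\to E$, and its kernel must be zero. Hence $E\cong E(H)$. Therefore $V=U\setminus\{E(H)\}$.
\end{proof}

The next statement is a topological form of the classical fact that locally noetherian categories have Gabriel dimension (\cite{Gabriel}).

\begin{Prop}\label{PropScattered}
If $\cA$ is a locally noetherian Grothendieck category, then $\ASpec\cA$ is scattered.
\end{Prop}

\begin{proof}
Let $Z$ be a nonempty subset, and take a noetherian object $M$ such that $\ASupp M$ meets $Z$. After replacing $M$ by a quotient, we may assume that $\ASupp(M/L)\cap Z=\emptyset$ whenever $L\neq0$. An atom $\alpha\in\ASupp M\cap Z$ is then represented by a monoform subobject $H$ of $M$. Any $\beta\in\ASupp H\cap Z$ is represented by a subobject of some $H/L\subset M/L$. This forces $L=0$ and $\beta=\alpha$. Hence $\alpha$ is isolated in $Z$.
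\end{proof}

For compact Hausdorff spaces there is a stronger restriction.

\begin{Prop}\label{PropSkula}
Let $\cA$ be a locally noetherian Grothendieck category such that $X=\ASpec\cA$ is compact and Hausdorff. Then $X=\Sk Z$ for a noetherian sober space $Z$.
\end{Prop}

\begin{proof}
By Proposition \ref{PropKnown} (\ref{Kcompact}), $X=\ASupp M$ for a noetherian object $M$. Put
\[
\cS=\{\ASupp(M/L)\mid L\subset M\}.
\]
The members of $\cS$ are compact and open, and hence closed. They include $\emptyset$ and $X$. Since $M/(L\cap L')$ embeds into $M/L\oplus M/L'$ and maps onto both summands, $\cS$ is closed under finite unions.

Let $\alpha,\beta\in X$, possibly equal. Points of $X$ are closed, so by Proposition \ref{PropKnown} (\ref{Kbasis}) and (\ref{Kmono}), every nonzero noetherian object has a monoform subobject $H$ with $\ASupp H\cap\{\alpha,\beta\}\subset\{\overline{H}\}$. As $M$ is noetherian, we obtain a filtration $0=M_0\subset\dots\subset M_n=M$ with monoform factors $H_i=M_i/M_{i-1}$ such that
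\begin{equation}\label{eqFiltration}
\ASupp H_i\cap\{\alpha,\beta\}\subset\{\overline{H_i}\}.
\end{equation}
Since $X=\bigcup_i\ASupp H_i$, the atom $\alpha$ is one of the $\overline{H_i}$. We draw two conclusions.

(a) \emph{The family $\cS$ separates points.} Suppose that $\alpha\neq\beta$, and take the largest $i$ with $\overline{H_i}\in\{\alpha,\beta\}$. By \eqref{eqFiltration}, the set $\ASupp(M/M_{i-1})=\bigcup_{j\geq i}\ASupp H_j$ contains exactly one of $\alpha$ and $\beta$.

(b) \emph{Every intersection of members of $\cS$ is open.} Let $W$ be the intersection of the finitely many sets $\ASupp H_i$ with $\overline{H_i}=\alpha$. This is an open neighborhood of $\alpha$. For $L\subset M$, the induced filtration of $M/L$ has factors of the form $H_i/L_i$. If $\alpha\in\ASupp(M/L)$, then $\alpha\in\ASupp(H_i/L_i)$ for some $i$. We get $\overline{H_i}=\alpha$ from \eqref{eqFiltration}, and then $L_i=0$ from Proposition \ref{PropKnown} (\ref{Kquot}). Hence $W\subset\ASupp(M/L)$. Thus every member of $\cS$ containing $\alpha$ contains $W$, which proves (b).

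The rest is a standard argument on Skula spaces (compare \cite{DowWatson}). Let $Z$ be the set $X$ with the topology whose closed subsets are the intersections of members of $\cS$. By (b), each open subset of $Z$ is open and closed in $X$. It is therefore compact in $X$, and also in $Z$. Hence $Z$ is noetherian. By (a), $Z$ is Kolmogorov, so $\Sk Z$ is Hausdorff. The identity map $X\to\Sk Z$ is continuous, and it is a homeomorphism because $X$ is compact. Finally, let $C$ be an irreducible closed subset of $Z$. The nonempty sets $C\cap U$, with $U$ open in $Z$, are closed in $X$ and have the finite intersection property. They have a common point, and its closure in $Z$ is $C$. Therefore $Z$ is sober.
\end{proof}

\section{Construction of Grothendieck categories from tree systems}\label{secConstruction}

In this section, we associate a Grothendieck category with a quiver and a system of trees of paths in it. We compute its spectra and then choose the quiver according to a given topological space.

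\subsection{Tree systems}

Let $Q=(Q_0,Q_1,s,t)$ be a quiver, where $Q_0$ and $Q_1$ are arbitrary sets. Paths are written from left to right, so $p=a_1\cdots a_n$ has source $s(a_1)$ and target $t(p)=t(a_n)$. The trivial path at a vertex $v$ is denoted by $\eps_v$.

\begin{Def}\label{DefTree}\leavevmode
\begin{enumerate}
\item A \emph{tree at} $v\in Q_0$ is a set $T$ of paths with source $v$ which contains $\eps_v$ and all initial segments of its members. For $p\in T$, the set $T/p=\{q\mid pq\in T\}$ is a tree at $t(p)$. We put $t(T)=\{t(p)\mid p\in T\}$.
\item A \emph{tree system} $\cT$ on $Q$ assigns to each $v\in Q_0$ a nonempty set $\cT_v$ of trees at $v$, subject to the following conditions.
\begin{enumerate}
\item[(S1)] The intersection of two members of $\cT_v$ contains a member of $\cT_v$.
\item[(S2)] If $T\in\cT_v$ and $p\in T$, then $T/p\in\cT_{t(p)}$.
\item[(S3)] For each arrow $a$ with source $v$, some member of $\cT_v$ does not contain $a$.
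\end{enumerate}
\end{enumerate}
\end{Def}

Fix a tree system $\cT$. For a family $M=(M_w)_{w\in Q_0}$ of $K$-vector spaces and $v\in Q_0$, define
\[
\Gamma_v(M)=\varinjlim_{T\in\cT_v}\ \prod_{q\in T}M_{t(q)},
\]
where the transition maps are the restrictions to smaller trees. The class of $(m_q)_{q\in T}$ is written $[m_q]_{q\in T}$. By (S1), the limit is directed. Hence two families have the same class if and only if they agree on some member of $\cT_v$, and the functor $\Gamma_v$ is exact.

\begin{Def}\label{DefCategory}\leavevmode
\begin{enumerate}
\item An object of the category $\cC_\cT$ is a family $M=(M_v)_{v\in Q_0}$ of $K$-vector spaces together with linear maps
\[
\rho_a\colon M_{t(a)}\to M_{s(a)}\quad(a\in Q_1),\qquad \delta_v\colon M_v\to\Gamma_v(M)\quad(v\in Q_0).
\]
A morphism $f$ is a family of linear maps $f_v$ such that $f_{s(a)}\rho_a=\rho_af_{t(a)}$ and $\Gamma_v(f)\delta_v=\delta_vf_v$. By an \emph{element} of $M$ we mean an element of some $M_v$. For a path $p=a_1\cdots a_n$, we put $\rho_p=\rho_{a_1}\circ\dots\circ\rho_{a_n}$, which is the identity if $p$ is trivial.
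\item An element $m\in M_v$ is \emph{nilpotent} if $\rho_p(m)=0$ for all sufficiently long paths $p$ with target $v$.
\item An \emph{expansion} of $m\in M_v$ is a family $(m_q)_{q\in T}$, where $T\in\cT_v$ and $m_q\in M_{t(q)}$, with the following properties.
\begin{enumerate}
\item[(E1)] $m_{\eps_v}=m$.
\item[(E2)] If $qb\in T$ with $b\in Q_1$, then $\rho_b(m_{qb})=m_q$, and $\rho_a(m_{qb})=0$ for all arrows $a\neq b$ with $t(a)=t(b)$.
\item[(E3)] $\delta_{t(q)}(m_q)=[m_{qr}]_{r\in T/q}$ for all $q\in T$.
\end{enumerate}
\item Let $\cA_\cT$ be the full subcategory of $\cC_\cT$ formed by the objects in which every element is nilpotent and has an expansion.
\end{enumerate}
\end{Def}

Condition (E3) makes sense by (S2). If $T'\subset T$ are members of $\cT_v$ and $q\in T'$, then $T'/q\subset T/q$ are members of $\cT_{t(q)}$. Hence the restriction of an expansion to $T'$ is again an expansion.

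\begin{Prop}\label{PropGrothendieck}
$\cA_\cT$ is a $K$-linear Grothendieck category, in which kernels, cokernels, and direct sums are computed at each vertex.
\end{Prop}

\begin{proof}
Since $\Gamma_v$ is exact, the vertexwise kernel and cokernel of a morphism in $\cC_\cT$ inherit unique structure maps, and they are its kernel and cokernel in $\cC_\cT$. The vertexwise direct sum $M$ of objects $M^\lambda$ is their coproduct, where $\delta_v$ is defined on $M^\lambda_v$ as the composite $M^\lambda_v\to\Gamma_v(M^\lambda)\to\Gamma_v(M)$. A morphism which is bijective at each vertex is invertible. Hence $\cC_\cT$ is an abelian category with exact direct limits.

The subobjects of $M\in\cC_\cT$ are the families of subspaces $L_v\subset M_v$ which are stable under all $\rho_a$ and satisfy $\delta_v(L_v)\subset\Gamma_v(L)$. The last condition means the following.
\begin{enumerate}
\item[($*$)] If $m\in L_v$ and $\delta_v(m)=[m_q]_{q\in T}$, then there is $T'\in\cT_v$ with $T'\subset T$ such that $m_q\in L_{t(q)}$ for all $q\in T'$.
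\end{enumerate}
By ($*$) and (E3) for $q=\eps_v$, an expansion in $M$ of an element of $L$ restricts to an expansion in $L$. Morphisms send expansions to expansions. Expansions of finitely many elements of $M_v$ can be restricted to a common tree by (S1), and their sum is then an expansion of the sum. Nilpotence is preserved in each of these situations. Therefore $\cA_\cT$ is closed under subobjects, quotient objects, and direct sums in $\cC_\cT$.

It remains to find a generating set. Let $\kappa$ be an infinite cardinal not smaller than the cardinalities of $K$, $Q_0$, and $Q_1$. Each tree has at most $\kappa$ members. Start with one element of $M\in\cA_\cT$, and repeat the following step countably many times: for each element obtained so far, adjoin its images under the maps $\rho_a$ and the entries of one of its expansions, and then take linear spans. The union is a subobject with at most $\kappa$ elements which contains the given one. So $M$ is a sum of such subobjects. Their isomorphism classes, for varying $M$, form a set, which thus generates $\cA_\cT$.
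\end{proof}

\begin{Def}\label{DefH}
For $T\in\cT_v$, let $H(T)_w$ be the vector space with basis $\{e_p\mid p\in T,\ t(p)=w\}$. Define the structure maps of $H(T)$ by
\[
\rho_a(e_p)=\begin{cases}e_{p'}&\text{if }p=p'a\text{ for a path }p',\\0&\text{otherwise,}\end{cases}
\qquad
\delta_{t(p)}(e_p)=[e_{pq}]_{q\in T/p}.
\]
We call $e_{\eps_v}$ the \emph{root} of $H(T)$.
\end{Def}

The maps $\rho_a$ are the usual ones on injective comodules over a path coalgebra. Each $e_p$ is nilpotent, and it has the expansion $(e_{pq})_{q\in T/p}$ because $(T/p)/q=T/(pq)$. Hence $H(T)$ belongs to $\cA_\cT$. If $T'\subset T$ are members of $\cT_v$, then $H(T')$ is a subobject of $H(T)$, since $[e_{pq}]_{q\in T'/p}=[e_{pq}]_{q\in T/p}$ for $p\in T'$.

\begin{ex}
Let $Q$ have two vertices $v,w$ and arrows $a_0,a_1,\ldots$ from $v$ to $w$. Let $\cT_w=\{\{\eps_w\}\}$, and let $\cT_v$ consist of the trees $T_n=\{\eps_v,a_n,a_{n+1},\ldots\}$. Every factor of the chain $H(T_0)\supset H(T_1)\supset\cdots$ is the simple object $H(\{\eps_w\})$. All terms contain the root. Nevertheless, their intersection in $\cA_\cT$ is zero, because the line spanned by the root violates ($*$). In this respect the chain behaves like the chain of nonzero ideals of a discrete valuation ring.
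\end{ex}

\subsection{Computation of the spectra}

The following two lemmas allow us to compute the spectra without classifying the subobjects of $H(T)$.

\begin{Lem}\label{LemSub}
Let $T\in\cT_v$, and let $T'$ range over the members of $\cT_v$ contained in $T$.
\begin{enumerate}
\item\label{Lomit} Each nontrivial path in $T$ is omitted by some $T'$. Hence an element of $H(T)$ which lies in every $H(T')$ is a multiple of the root.
\item\label{Lroot} For each nonzero element $m$ of $H(T)$, there is a path $p$ such that $\rho_p(m)$ is a nonzero multiple of the root. In particular, an element annihilated by all $\rho_a$ is a multiple of the root.
\item\label{Lsub} Each nonzero subobject of $H(T)$ contains some $H(T')$. In particular, it contains the root, and $H(T)$ is uniform.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Apply (S3) to the first arrow of the path, and then use (S1).

(2) Write $m=\sum_qc_qe_q$, and take a longest path $p$ with $c_p\neq0$. If $q\neq p$ and $c_q\neq0$, then $p$ is not a final segment of $q$, so $\rho_p(e_q)=0$. Hence $\rho_p(m)=c_pe_{\eps_v}$.

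(3) A nonzero subobject contains the root by (2). Since $\delta_v(e_{\eps_v})=[e_q]_{q\in T}$, the claim follows from ($*$).
\end{proof}

\begin{Lem}\label{LemEnough}
Every nonzero object $M$ in $\cA_\cT$ has a subobject isomorphic to $H(T)$ for some $v\in Q_0$ and $T\in\cT_v$.
\end{Lem}

\begin{proof}
Let $m'$ be a nonzero element of $M$. As it is nilpotent, there is a path $p$ of maximal length such that $m=\rho_p(m')$ is nonzero. Let $v$ be the source of $p$. Then $\rho_a(m)=0$ for all arrows $a$ with target $v$. Take an expansion $(m_q)_{q\in T}$ of $m$, and define $f\colon H(T)\to M$ by $f(e_q)=m_q$. This map commutes with the $\rho_a$ on the root by the choice of $m$, and on the other basis elements by (E2). It commutes with the $\delta_w$ by (E3). Its kernel does not contain the root, so it is zero by Lemma \ref{LemSub} (\ref{Lsub}).
\end{proof}

\begin{Thm}\label{ThmSpectra}
Let $\cA$ be a prelocalizing subcategory of $\cA_\cT$ containing all the objects $H(T)$. For $v\in Q_0$, let $E_v$ be the injective envelope in $\cA$ of $H(T)$, where $T\in\cT_v$.
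\begin{enumerate}
\item The map $v\mapsto E_v$ is a well-defined bijection $Q_0\to\GSpec\cA$. We use it to identify these sets.
\item $\Supp M=\{v\in Q_0\mid M_v\neq0\}$ for every $M\in\cA$.
\item\label{Stop} The sets $t(T)$ with $T\in\cT_v$ form a basis of open neighborhoods of $v$.
\item\label{Satom} A vertex $v$ belongs to $\ASpec\cA$ if and only if some $T\in\cT_v$ contains no nontrivial path with target $v$.
\item\label{Sloc} The map $\cX\mapsto\Supp\cX$ is a bijection from the localizing subcategories of $\cA$ to the open subsets of $\GSpec\cA$.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) Since $H(T)$ is uniform, $E_v$ is indecomposable, and by (S1) it does not depend on $T$. The map is surjective by Lemma \ref{LemEnough}. Suppose that $E_v\cong E_w$. By Lemma \ref{LemSub} (\ref{Lsub}), there is a monomorphism $H(T)\to H(S)$ with $T\in\cT_v$ and $S\in\cT_w$. The image of the root is a nonzero element of $H(S)_v$ annihilated by all $\rho_a$. By Lemma \ref{LemSub} (\ref{Lroot}), it is a multiple of the root of $H(S)$. Hence $v=w$.

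(2) Let $f\colon M\to E_v$ be nonzero, and let $T\in\cT_v$. Then $f(M)\cap H(T)$ is nonzero and so contains the root. Hence $M_v\neq0$.

Conversely, let $0\neq m\in M_v$. The vertexwise union of a chain of subobjects is a subobject. By Zorn's lemma, there is a subobject $L\subset M$ which is maximal subject to $m\notin L_v$. The image $\overline{m}$ of $m$ in $M/L$ is nonzero and lies in every nonzero subobject of $M/L$. By Lemma \ref{LemEnough}, $M/L$ contains $H(T)$ for some $w$ and $T\in\cT_w$. The element $\overline{m}$ lies in all the subobjects $H(T')$ of $H(T)$, so it is a multiple of the root by Lemma \ref{LemSub} (\ref{Lomit}). Hence $w=v$, and the inclusion $H(T)\to E_v$ extends to a nonzero morphism $M/L\to E_v$.

(3) By (2), $t(T)=\Supp H(T)$ is an open neighborhood of $v$. If $v\in\Supp M$, then the image of a nonzero morphism $M\to E_v$ contains $H(T)$ for some $T\in\cT_v$, by Lemma \ref{LemSub} (\ref{Lsub}). Hence $t(T)\subset\Supp M$.

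(4) Suppose that $T\in\cT_v$ contains no nontrivial path with target $v$. Then $H(T)_v$ is spanned by the root. Every nonzero subobject $L$ of $H(T)$ therefore satisfies $L_v\neq0$ and $(H(T)/L)_v=0$. Hence $H(T)$ is monoform.

Conversely, suppose that $E_v$ has a monoform subobject. By Lemma \ref{LemSub} (\ref{Lsub}), this subobject contains $H(T)$ for some $T\in\cT_v$, so $H(T)$ is monoform. Assume that $p\in T$ is nontrivial with $t(p)=v$, and take $T'\subset T$ in $\cT_v$ with $p\notin T'$. Then $v\in\Supp(H(T)/H(T'))$ by (2). This contradicts Proposition \ref{PropKnown} (\ref{Kquot}) and Proposition \ref{PropSubspace}.

(5) The map is surjective by the definition of the topology. For injectivity, it suffices to show that $\Supp M\subset\Supp\cX$ implies $M\in\cX$. After dividing $M$ by its largest subobject in $\cX$, we may assume that no nonzero subobject of $M$ lies in $\cX$. Suppose that $M\neq0$. Then $M$ contains some $H(T)$ with $T\in\cT_v$, and $v\in\Supp M\subset\Supp\cX$. So there is a nonzero morphism from an object of $\cX$ to $E_v$. Its image meets $H(T)$ in a nonzero object of $\cX$, which is a contradiction.
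\end{proof}

\subsection{Realization of topological spaces}

We can now prove the main theorem.

\begin{Thm}\label{ThmPair}
Let $X$ be a topological space and $Y$ a subset of $X$. There exist a Grothendieck category $\cA$ and a homeomorphism $X\to\GSpec\cA$ mapping $Y$ onto $\ASpec\cA$ if and only if every point of $Y$ is locally closed in $X$. In this case, $\cA$ can be chosen to be $K$-linear and such that $\cX\mapsto\Supp\cX$ is a bijection from the localizing subcategories to the open subsets.
\end{Thm}

\begin{proof}
The condition is necessary by Proposition \ref{PropLocClosed}. Assume that it holds. Define a quiver $Q$ by
\[
Q_0=X,\qquad Q_1=\{(x,y,k)\in X\times X\times\N\mid x\neq y\text{ or }x\notin Y\},
\]
where $(x,y,k)$ has source $x$ and target $y$. Thus there are loops exactly at the points outside $Y$. Let $\cT_x$ be the set of trees $T$ at $x$ with the following property.
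\begin{enumerate}
\item[($\dagger$)] For each $p\in T$, there exist an open neighborhood $U_p$ of $t(p)$ in $X$ and $n_p\in\N$ such that $pa\in T$ for every arrow $a=(t(p),y,k)$ of $Q$ with $y\in U_p$ and $k\geq n_p$.
\end{enumerate}
The set of all paths with source $x$ belongs to $\cT_x$. Property ($\dagger$) passes to finite intersections and from $T$ to $T/p$, which gives (S1) and (S2). For an arrow $a=(x,y,k)$, consider the tree of all paths with source $x$ which do not begin with $a$. It satisfies ($\dagger$) with $U_p=X$ and $n_p=k+1$, which gives (S3). Hence $\cT$ is a tree system. Put $\cA=\cA_\cT$, and identify $\GSpec\cA$ with the set $X$ by Theorem \ref{ThmSpectra}.

We compare the two topologies. Let $T\in\cT_x$ and $p\in T$. The set $t(T)$ contains $t(p)$, and it contains $U_p\setminus\{t(p)\}$ by ($\dagger$). Hence $t(T)=\bigcup_{p\in T}U_p$ is open in $X$. Conversely, let $U$ be an open neighborhood of $x$ in $X$, and let $T$ consist of the paths with source $x$ all of whose vertices lie in $U$. Then ($\dagger$) holds with $U_p=U$ and $n_p=0$, and $t(T)\subset U$. So the sets $t(T)$ with $T\in\cT_x$ form a basis of open neighborhoods of $x$ in $X$. By Theorem \ref{ThmSpectra} (\ref{Stop}), the topologies coincide.

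Next we determine the atoms by Theorem \ref{ThmSpectra} (\ref{Satom}). If $x\notin Y$, then every $T\in\cT_x$ contains the loop $(x,x,k)$ for large $k$, so $x$ is not an atom. If $x\in Y$, take an open neighborhood $U$ of $x$ such that $U\setminus\{x\}$ is open. Let $T$ consist of $\eps_x$ and the paths $a_1\cdots a_n$ with source $x$ such that $t(a_i)\in U\setminus\{x\}$ for all $i$. As there is no loop at $x$, the condition in ($\dagger$) holds for $p=\eps_x$ with $U_p=U$ and $n_p=0$. For the other $p\in T$, it holds with $U_p=U\setminus\{x\}$ and $n_p=0$. Thus $T\in\cT_x$, and no nontrivial path in $T$ ends at $x$. Hence $x$ is an atom.

The last assertion follows from Theorem \ref{ThmSpectra} (\ref{Sloc}).
\end{proof}

\begin{Cor}\label{CorTD}
A topological space $X$ is homeomorphic to $\ASpec\cA$ for a Grothendieck category $\cA$ if and only if $X$ is a $T_D$-space.
\end{Cor}

\begin{proof}
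Combine Proposition \ref{PropLocClosed} with Theorem \ref{ThmPair} for $Y=X$.
\end{proof}

\section{Construction of locally noetherian Grothendieck categories}\label{secNoeth}

In this section, we choose tree systems for which the objects $H(T)$ are noetherian. As in \cite[Proposition 7.22]{Kanda15}, each new object is assembled from noetherian objects constructed earlier. There the pieces are arranged in a sequence, whereas a tree system allows any number of them.

Every scattered space $X$ has a well-ordering $\prec$ such that the sets
\[
X_{\prec x}=\{y\mid y\prec x\},\qquad X_{\preceq x}=\{y\mid y\preceq x\}
\]
are open for all $x$. Indeed, enumerate $X$ by choosing at each step an isolated point of the remaining subspace. Each $x$ then has an open neighborhood contained in $X_{\preceq x}$, and the claim follows. In particular, scattered spaces are $T_D$. We fix such a well-ordering whenever $X$ is scattered.

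\begin{Def}
Let $x$ be a point of a topological space $X$. A \emph{tail family} at $x$ is a family $\{V_\lambda\}_{\lambda\in\Lambda}$ of compact open subsets of $X$ not containing $x$ such that the sets
\[
U_F=\{x\}\cup\bigcup_{\lambda\in\Lambda\setminus F}V_\lambda\qquad(F\subset\Lambda\text{ finite})
\]
form a basis of open neighborhoods of $x$. The family may be empty and may have repetitions.
\end{Def}

\begin{Thm}\label{ThmNoeth}
Let $X$ be a scattered space which has a tail family at each point. Then $X$ is homeomorphic to $\ASpec\cA$ for a locally noetherian Grothendieck category $\cA$.
\end{Thm}

\begin{proof}
Put $Q_0=X$. By recursion along $\prec$, we define the arrows with source $x$ and the set $\cT_x$. The targets of these arrows will lie in $X_{\prec x}$, and the sets $t(T)$ with $T\in\cT_x$ will form a basis of open neighborhoods of $x$.

Suppose that this has been done for all $y\prec x$, and take a tail family $\{V_\lambda\}_{\lambda\in\Lambda}$ at $x$. Since $X_{\preceq x}$ is open, we may assume that all $V_\lambda$ lie in $X_{\prec x}$, after removing finitely many indices. As $V_\lambda$ is compact and open, there are a finite set $I_\lambda$, points $y_{\lambda,i}\in V_\lambda$, and trees $S_{\lambda,i}\in\cT_{y_{\lambda,i}}$ such that
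\[
V_\lambda=\bigcup_{i\in I_\lambda}t(S_{\lambda,i}).
\]
For each pair $(\lambda,i)$, introduce a new arrow $a_{\lambda,i}$ from $x$ to $y_{\lambda,i}$. Let $\cT_x$ consist of the trees
\[
T_F=\{\eps_x\}\cup\{a_{\lambda,i}q\mid\lambda\in\Lambda\setminus F,\ i\in I_\lambda,\ q\in S_{\lambda,i}\}\qquad(F\subset\Lambda\text{ finite}).
\]
We have $t(T_F)=U_F$, so the recursion continues.

Conditions (S1) and (S3) hold because $T_F\cap T_{F'}=T_{F\cup F'}$ and $a_{\lambda,i}\notin T_{\{\lambda\}}$. Condition (S2) follows by induction from $T_F/\eps_x=T_F$ and $T_F/(a_{\lambda,i}q)=S_{\lambda,i}/q$. Hence $\cT$ is a tree system.

We show by induction on $x$ that $H(T_F)$ is noetherian. By Lemma \ref{LemSub} (\ref{Lsub}), each nonzero subobject of $H(T_F)$ contains $H(T_{F'})$ for some finite $F'\supset F$. Sending the class of $e_{a_{\lambda,i}q}$ to $e_q\in H(S_{\lambda,i})$ defines an isomorphism
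\[
H(T_F)/H(T_{F'})\cong\bigoplus_{\lambda\in F'\setminus F}\ \bigoplus_{i\in I_\lambda}H(S_{\lambda,i}).
\]
Indeed, this map is a bijection on bases. It commutes with the maps $\rho_a$ since the root of $H(T_F)$ vanishes in the quotient, and with the maps $\delta_w$ since $T_F/(a_{\lambda,i}q)=S_{\lambda,i}/q$. The right-hand side is a finite direct sum of noetherian objects. Thus the quotient of $H(T_F)$ by any nonzero subobject is noetherian, and so is $H(T_F)$.

Let $\cA$ consist of the objects of $\cA_\cT$ which are sums of noetherian subobjects. This is a prelocalizing subcategory and a locally noetherian Grothendieck category (\cite[Proposition 2.3]{Kanda15}), and it contains all $H(T)$. Since $Q$ has no oriented cycle, Theorem \ref{ThmSpectra} shows that $\ASpec\cA=\GSpec\cA$ is homeomorphic to $X$.
\end{proof}

\begin{Cor}\label{CorPoset}
A partially ordered set $P$ is isomorphic to $\ASpec\cA$ for a locally noetherian Grothendieck category $\cA$ if and only if $P$ satisfies the ascending chain condition. In this case, $\ASpec\cA$ can be chosen to be Alexandroff.
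\end{Cor}

\begin{proof}
The necessity is \cite[Proposition 4.6]{Kanda15}. For the converse, give $P$ the Alexandroff topology whose open subsets are the upward closed subsets. Its specialization order is the given order. Each nonempty subset has a maximal element, which is isolated in it, so $P$ is scattered. The set $V(y)=\{z\mid z\geq y\}$ is the smallest open neighborhood of $y$, and hence it is compact. For $x\in P$, put $V_{(y,n)}=V(y)$ for $y>x$ and $n\in\N$. Then $U_F=V(x)$ for every finite $F$, so this is a tail family at $x$. Theorem \ref{ThmNoeth} applies.
\end{proof}

\begin{Cor}\label{CorCountable}
A countable topological space $X$ is homeomorphic to $\ASpec\cA$ for a locally noetherian Grothendieck category $\cA$ if and only if $X$ is scattered and has a basis of compact open subsets.
\end{Cor}

\begin{proof}
The conditions are necessary by Proposition \ref{PropScattered} and Proposition \ref{PropKnown} (\ref{Kcompact}). Assume that they hold. By Theorem \ref{ThmNoeth}, it suffices to find a tail family at a given point $x$.

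Let $D$ be the intersection of all neighborhoods of $x$. Since $X\setminus D$ is countable, there are compact open neighborhoods $W_0\supset W_1\supset\cdots$ of $x$ with $W_0\subset X_{\preceq x}$ and $\bigcap_nW_n=D$. We claim that they form a basis of neighborhoods. Otherwise there is an open neighborhood $W$ of $x$ such that all the compact sets $C_n=W_n\setminus W$ are nonempty. The open sets $X_{\preceq c}$ with $c\in C_n$ cover $C_n$, so $C_n$ has a $\prec$-largest element $c_n$. The sequence $c_0\succeq c_1\succeq\cdots$ is eventually constant. Its eventual value lies in $\bigcap_nC_n=D\setminus W=\emptyset$, which is absurd.

Write $D\setminus\{x\}$ as the union of finite sets $D_0\subset D_1\subset\cdots$. The compact set $(W_n\setminus W_{n+1})\cup D_n$ lies in the open set $W_n\setminus\{x\}=W_n\cap X_{\prec x}$. Hence it lies in a compact open subset $V_n$ of $W_n\setminus\{x\}$. We then have $\{x\}\cup\bigcup_{k\geq n}V_k=W_n$ for all $n$. For any finite $F\subset\N$, the set $U_F$ is the union of some $W_n$ and some of the $V_k$, so it is open. Therefore $\{V_n\}_{n\geq0}$ is a tail family at $x$.
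\end{proof}

\begin{Thm}\label{ThmHausdorff}
A compact Hausdorff space $X$ is homeomorphic to $\ASpec\cA$ for a locally noetherian Grothendieck category $\cA$ if and only if $X$ is homeomorphic to $\Sk Z$ for a noetherian sober space $Z$.
\end{Thm}

\begin{proof}
The necessity is Proposition \ref{PropSkula}. For the converse, let $\cA$ be the category of sheaves of $K$-vector spaces on $Z$. Its atom spectrum was computed in \cite[Main Theorem and Theorem 4.6]{HarsuHyry}; we include the short argument.

For a locally closed subset $W$ of $Z$, let $K_W$ be the constant sheaf on $W$ extended by zero. Its subsheaves are the $K_{W'}$ with $W'$ open in $W$, and $K_W/K_{W'}\cong K_{W\setminus W'}$. The sheaves $K_U$ with $U$ open generate $\cA$ and are noetherian, so $\cA$ is locally noetherian. Every nonzero sheaf contains a nonzero quotient of some $K_U$, so every atom is represented by some $K_W$.

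If $K_W$ is monoform, then it is uniform, and $W$ is irreducible. Conversely, an irreducible $W$ has a generic point $z$, as $Z$ is sober. Every nonzero subsheaf $L\subset K_W$ then satisfies $L_z\neq0$ and $(K_W/L)_z=0$, so $K_W$ is monoform. Two such sheaves are atom-equivalent exactly when the generic points agree. This identifies $\ASpec\cA$ with the set $Z$, and $\ASupp K_W$ with $W$. By Proposition \ref{PropKnown} (\ref{Kbasis}), the sets $U\cap\overline{\{z\}}$, where $U$ is an open neighborhood of $z$ in $Z$ and the closure is taken in $Z$, form a basis of neighborhoods of $z$ in $\ASpec\cA$. This is the topology of $\Sk Z$.
\end{proof}

\section{Examples and consequences}\label{secExamples}

In this section, we illustrate the range of the results above.

\begin{ex}
Every $T_1$-space is an atom spectrum by Corollary \ref{CorTD}. For instance, Theorem \ref{ThmPair} gives a Grothendieck category whose atom spectrum is the Euclidean line $\mathbb{R}$ and whose localizing subcategories correspond to the open subsets of $\mathbb{R}$. On the other hand, the generic point of $\Spec\mathbb{Z}$ is not locally closed in the Zariski topology. This Kolmogorov space is therefore a Gabriel spectrum but not an atom spectrum.
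\end{ex}

\begin{ex}
In Theorem \ref{ThmPair}, let $X$ be a point and $Y=\emptyset$. The quiver has one vertex and countably many loops. A tree belongs to the system if each of its paths stays in it when extended by all but finitely many of the loops. The resulting category has exactly one indecomposable injective object, exactly two localizing subcategories, and no monoform object.
\end{ex}

Our main result also has a consequence for module categories.

\begin{Cor}
A topological space is homeomorphic to a closed subspace of $\ASpec(\Mod R)$ for some ring $R$ if and only if it is a $T_D$-space.
\end{Cor}

\begin{proof}
Subspaces of $T_D$-spaces are $T_D$. By \cite[Corollary 5.19]{Kanda15}, the atom spectrum of any Grothendieck category is homeomorphic to a closed subspace of some $\ASpec(\Mod R)$. So the claim follows from Corollary \ref{CorTD}.
\end{proof}

A Grothendieck category $\cA$ \emph{has Gabriel dimension} if and only if $\cA/\cX$ has a simple object for every localizing subcategory $\cX\neq\cA$. For this class, which contains the locally noetherian categories, we again have a complete answer.

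\begin{Prop}\label{PropGabrielDim}
A topological space $X$ is homeomorphic to the atom spectrum of a Grothendieck category with Gabriel dimension if and only if $X$ is scattered.
\end{Prop}

\begin{proof}
Let $\cA$ have Gabriel dimension, and let $Z$ be a nonempty subset of $\ASpec\cA$. Every closed subset of $\ASpec\cA$ is homeomorphic to $\ASpec(\cA/\cX)$ for a localizing subcategory $\cX$ (\cite[Lemma 5.9 and Theorem 5.17]{Kanda15}). We apply this to the closure of $Z$. A simple object of $\cA/\cX$ gives an isolated point of the closure, and such a point lies in $Z$.

Conversely, let $X$ be scattered, and take $\cA$ as in Theorem \ref{ThmPair} with $Y=X$. A localizing subcategory $\cX\neq\cA$ consists of all objects supported in some open subset $U\neq X$. Let $x$ be an isolated point of $X\setminus U$. Since $U\cup\{x\}$ is open, $x$ is represented by a monoform object $H$ supported in this set. Then $H\notin\cX$, while $H/L\in\cX$ for all nonzero $L\subset H$ by Proposition \ref{PropKnown} (\ref{Kquot}). Every subobject of $H$ in $\cA/\cX$ is the image of a subobject in $\cA$, so $H$ is simple in $\cA/\cX$.
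\end{proof}

Finally, the countability assumption in Corollary \ref{CorCountable} cannot be dropped.

\begin{Prop}
There exists a scattered space with a basis of compact open subsets which is the atom spectrum of a Grothendieck category with Gabriel dimension, but of no locally noetherian Grothendieck category.
\end{Prop}

\begin{proof}
Dow and Watson \cite{DowWatson} constructed a scattered compact Hausdorff space which is not of the form $\Sk Z$ for any space $Z$. A scattered compact Hausdorff space is totally disconnected, so its compact open subsets form a basis. Now apply Proposition \ref{PropGabrielDim} and Theorem \ref{ThmHausdorff}.
\end{proof}

\end{document}
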